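# Witt vectors detect polynomial laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotto, Moi and Patchkoria proved that Witt vectors are functorial in multiplicative polynomial laws, and that $p$-typical Witt vectors are functorial in multiplicative polynomial maps of degree less than $p$. We determine the exact extent of this functoriality in every degree. A multiplicative polynomial map into a $p$-torsion-free ring lifts to $p$-typical Witt vectors if and only if it is $p$-locally a polynomial law. In degrees below $m+\lambda(p^m)$, where $\lambda$ is the Carmichael function, a lift to Witt vectors of length $m$ already suffices. This bound is optimal for all $p$ and $m$. We also prove versions for rings with torsion, and show that $p$-typical Witt vectors extend to all $G$-Tambara functors exactly when $p\nmid |G|$.

## 1. Introduction

Rings are commutative and unital. Multiplicative maps are assumed to preserve $1$. This loses nothing, since otherwise one replaces the target $B$ by its direct factor $f(1)B$.

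A *polynomial map* of degree $\le n$ means a multiplicative map $f\colon A\to B$ whose $(n+1)$-st cross-effect vanishes. A *law* means a multiplicative polynomial law of finite degree. It consists of multiplicative maps $A\otimes R\to B\otimes R$, natural in the ring $R$. Every law has an underlying polynomial map. If $B$ is torsion-free, this map determines the law, so it makes sense to ask whether a polynomial map *is* a law.

Fix a prime $p$. Write $W_m$ for the $p$-typical Witt vectors of length $m$, put $W=W_\infty$, and let $w_j(u)=\sum_{i\le j}p^iu_i^{p^{j-i}}$ be the ghost maps. We say that $f$ *lifts to $W_m$* if there is a map of sets $\tilde f\colon W_m(A)\to W_m(B)$ with $w_j\tilde f=fw_j$ for all $j<m$. Lifts to big Witt vectors are defined in the same way.

If $B$ is $p$-torsion-free, the ghost map is injective. A lift of a polynomial map is then unique and polynomial of the same degree, and lifts respect composition and products.

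### Previous results

To my knowledge, the best results on this lifting problem are the following ones of Dotto, Moi and Patchkoria [DMP].

1. Their main theorem extends the Witt vector functors, and more generally all "PD-functors", to laws. In particular, every law lifts [DMP, Theorem 1.18, Proposition 1.25].
2. Every polynomial map of degree $<p$ lifts to $W$, and some polynomial map of degree $p$ does not [DMP, Theorem 2.8, Example 2.11].
3. In arbitrary degree, a lift to $W_2$ forces
$$f(a^p+pb)\equiv f(a)^p \pmod{pB}\qquad(a,b\in A).\tag{1.1}$$
For torsion-free rings with compatible Frobenius lifts, Dwork's lemma gives a sufficient family of congruences modulo all powers of $p$ [DMP, Remark 3.3].
4. For odd $p$, applying $W_m$ levelwise gives an endofunctor of $C_2$-Tambara functors [DMP, Theorem 3.4].

The equivariant Witt vectors of [Br], [BGHL] and [AGH] are different constructions, which do not apply $W_m$ levelwise.

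### New results

Let $\lambda(p^m)$ be the exponent of the group $(\mathbb Z/p^m)^\times$, and put
$$\nu_p(m)=m+\lambda(p^m)=\begin{cases}m+2^{m-2}&p=2,\ m\ge3,\\ m+p^{m-1}(p-1)&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Let $A$ be any ring, $B$ a $p$-torsion-free ring, and $1\le m<\infty$. For a polynomial map $f\colon A\to B$ of degree $<\nu_p(m)$, the following are equivalent.*

- (a) *$f$ lifts to $W_m$.*
- (b) *$f$ lifts to $W$.*
- (c) *The composite $A\to B\to B_{(p)}$ is a law.*
- (d) *For each $a\in A$, the polynomial in $(B\otimes\mathbb Q)[t]$ interpolating the values $f(1+ta)$, $t\in\mathbb Z$, has coefficients in $B_{(p)}$.*

*In particular, (b), (c) and (d) are equivalent in every degree. The bound is optimal: for all $p$ and $m$, there is a polynomial map of degree $\nu_p(m)$ between torsion-free rings which lifts to $W_m$ but not to $W_{m+1}$.*

The new assertions are (a)$\Rightarrow$(c) and optimality for $m\ge2$. For $m=1$, condition (a) is empty and $\nu_p(1)=p$, which gives result 2 for $p$-torsion-free targets. For $m=2$, the theorem says that in degrees $\le p^2-p+1$ the single congruence (1.1) is sufficient for lifting to Witt vectors of every length.

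**Corollary 2.** *A polynomial map into a torsion-free ring lifts to big Witt vectors if and only if it is a law. In degree $\le n$, with $n\ge 1$, it suffices that it lifts to the big Witt vectors of length $4n$. The constant $4$ cannot be lowered.*

So, on torsion-free rings, the laws form the largest category of polynomial maps to which big Witt vectors extend compatibly with the ghost maps.

When the target has torsion, neither a law nor a lift need be determined by the underlying map. The next two theorems cover this situation. For a law $f$, let $W_m(f)$ denote the map of sets provided by result 1.

**Theorem 3.** *Let $A$ be any ring, $C$ any $\mathbb Z_{(p)}$-algebra, and $f\colon A\to C$ a law of degree $<\nu_p(m)$.*

1. *Among laws of degree $<\nu_p(m)$, the law $f$ is determined by the map of sets $W_m(f)$.*
2. *The law $f$ comes from a law into a $\mathbb Z_{(p)}$-subalgebra $B\subset C$ if and only if $W_m(f)$ takes values in $W_m(B)$.*

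*Both statements fail if degree $\nu_p(m)$ is allowed.*

**Theorem 4.** *Let $A$ be any ring and $B$ a reduced $\mathbb F_p$-algebra. Then $f\mapsto W(f)$ is a bijection from the laws $A\to B$ of degree $\le n$ to the polynomial maps $W(A)\to W(B)$ of degree $\le n$ that commute with Frobenius.*

Finally, let $G$ be a finite group and $T$ a $G$-Tambara functor. Write $T(K)=T(G/K)$. We say that *$W_m(T)$ exists* if the rings $W_m(T(K))$ carry a Tambara structure for which the ghost maps are morphisms to $T$. For $J\le K\le G$, let $e_J^K$ be the corresponding primitive idempotent of the rational Burnside ring of $K$. We use the same symbol for its image in $T(K)\otimes\mathbb Q$.

**Theorem 5.**

1. *If $T$ is levelwise $p$-torsion-free, the following are equivalent:*
   - (a) *$W_2(T)$ exists;*
   - (b) *$W_m(T)$ exists for all $m\le\infty$;*
   - (c) *$e_J^K\in T(K)_{(p)}$ for all $J\le K\le G$.*
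2. *Let $2\le m\le\infty$. Levelwise application of $W_m$ extends to an endofunctor of all $G$-Tambara functors, with the ghost maps being Tambara morphisms, if and only if $p\nmid|G|$. The extension is then unique.*

The case $G=C_2$, $p$ odd, of part 2 is result 4.

The main step, in §3, shows that divided power rings are generated by the coordinates of norms of Witt vectors. We reduce this to symmetric powers of the affine line and prove that these coordinates separate points and tangent vectors.

## 2. Preliminaries

We use the following known facts.

**(F1)** ([R1], [R2], [DMP, §1.1].) There is a universal law of degree $\le n$,
$$\gamma=(\gamma_d)_d\colon A\longrightarrow\Gamma^{\le n}(A)=\prod_{d=0}^n\Gamma^d(A).$$
Laws $A\to B$ of degree $\le n$ correspond to ring homomorphisms $\Gamma^{\le n}(A)\to B$. The group $\Gamma^d(A)$ is spanned by the coefficients of the polynomials $\gamma_d(t_1a_1+\dots+t_ra_r)$. For torsion-free $A$, we have $\Gamma^d(A)=(A^{\otimes d})^{\Sigma_d}$ and $\gamma_d(a)=a^{\otimes d}$.

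**(F2)** ([DMP, Proposition 2.5].) A polynomial map of degree $\le n$ into a $\mathbb Q$-algebra underlies a unique law, which has degree $\le n$.

Hence any polynomial map $f\colon A\to B$ of degree $\le n$ determines a homomorphism
$$\varphi_f\colon\Gamma^{\le n}(A)\to B_{\mathbb Q}:=B\otimes\mathbb Q.$$
If $B$ is torsion-free, $f$ is a law exactly when $\varphi_f$ takes values in $B$.

**(F3)** ([DMP, Theorem 1.18, Propositions 1.24–1.26].) The Witt vector functors extend to degree-preserving functors on laws. The extensions are compatible with ghost maps, with Frobenius, and with products of laws.

We also need an elementary observation.

**(F4)** If $B$ is $p$-torsion-free, a sequence in $B$ is a ghost vector over $B$ if and only if its image is a ghost vector over $B_{(p)}$.

Indeed, the sequence has unique Witt coordinates in $B[1/p]$, and $B[1/p]/B\to B_{\mathbb Q}/B_{(p)}$ is an isomorphism.

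The next lemma is a known consequence of Amitsur's formula (compare [Ch, §1] and [V]). We include a proof.

**Lemma 2.1.** *The ring $\Gamma^{\le n}(A)$ is generated by the coefficients of the polynomials $\gamma(1+ta)$, $a\in A$. In particular, it is generated by the images of $\Gamma^{\le n}(\mathbb Z[x])$ under all homomorphisms $\mathbb Z[x]\to A$.*

*Proof.* Let $E$ be the subring generated by these coefficients, and let $\epsilon_d$ be the idempotent of the factor $\Gamma^d(A)$. Since $\gamma(1+t)=\sum_d\epsilon_d(1+t)^d$, substituting $t-1$ for $t$ gives $\epsilon_d\in E$.

Put $R=\mathbb Z[t_1,\dots,t_r]/(t_1,\dots,t_r)^{n+1}$. Working one degree at a time, we can write $1+\sum t_ia_i\in A\otimes R$ as a finite product of elements $1+\mu b$, with $\mu$ a nonconstant monomial and $b\in A$. By multiplicativity and naturality, $\gamma(1+\sum t_ia_i)$ has coefficients in $E$. The part of total degree $d$ in $\epsilon_d\gamma(1+\sum t_ia_i)$ is $\gamma_d(\sum t_ia_i)$. Now apply (F1). ∎

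**Lemma 2.2.** *The ring $\Gamma^{\le n}(A)$ is integral over the subring generated by the elements $\gamma(a)$, $a\in A$.*

*Proof.* By Lemma 2.1 we may take $A=\mathbb Z[x]$. We may treat each factor $\mathbb Z[x_1,\dots,x_d]^{\Sigma_d}$ separately. Let $\mathcal O$ be a valuation ring of $\mathbb Q(x_1,\dots,x_d)$ containing $\prod_i g(x_i)$ for every $g\in\mathbb Z[x]$. It suffices to show that all $x_i$ lie in $\mathcal O$.

Put $g_1=x$ and $g_{j+1}=1+g_1\cdots g_j$. These polynomials are monic, nonconstant and pairwise comaximal. So for each $x_i\in\mathcal O$, at most one $g_j(x_i)$ is a nonunit.

Suppose that fewer than $d$ of the $x_i$ lie in $\mathcal O$. Then there is $j\le d$ such that $g_j(x_i)$ is a unit for all $x_i\in\mathcal O$. For the remaining $x_i$, the element $g_j(x_i)$ has negative valuation. Thus $\prod_i g_j(x_i)\notin\mathcal O$, a contradiction. ∎

## 3. The generation theorem

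**Theorem 3.1.** *Let $n<\nu_p(m)$. For every ring $A$, the $\mathbb Z_{(p)}$-algebra $\Gamma^{\le n}(A)_{(p)}$ is generated by the Witt coordinates of the vectors $W_m(\gamma)(u)$, $u\in W_m(A)$.*

By Lemma 2.1 and naturality, it suffices to treat $A=\mathbb Z[x]$. Put
$$\Lambda_d=\mathbb Z_{(p)}[x_1,\dots,x_d]^{\Sigma_d},\qquad \Lambda=\prod_{d=0}^n\Lambda_d,\qquad k=\overline{\mathbb F}_p .$$
For $u\in W_m(\mathbb Z[x])$, write $u(\alpha)$ for the Witt vector obtained by substituting $\alpha$ for $x$ in each coordinate. Comparing ghost components shows that the $d$-th component of $W_m(\gamma)(u)$ is
$$N_d(u)=u(x_1)\cdots u(x_d)\in W_m(\Lambda_d).$$
Let $Q\subset\Lambda$ be the $\mathbb Z_{(p)}$-subalgebra generated by the coordinates of all the vectors $(N_d(u))_{d\le n}$. We must show that $Q=\Lambda$.

We will use the following fact, which holds by counting roots.

$(\ast)$ *If $\beta_0,\dots,\beta_{r-1}\in k$ and $\sum_i\beta_iy^{p^i}=0$ for all $y\in\mathbb F_{p^r}$, then all $\beta_i$ vanish.*

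### Separating points

**Lemma 3.2.** *Let $\kappa=\mathbb F_{p^r}$, and let $\sigma$ be the Frobenius automorphism of $W_m(\kappa)=W(\kappa)/p^m$. Let $(a_i)$ and $(b_i)$, $0\le i<r$, be tuples of nonnegative integers, each with sum at most $n<\nu_p(m)$. Suppose that*
$$\prod_i\sigma^i(v)^{a_i}=\prod_i\sigma^i(v)^{b_i}\qquad\text{for all }v\in W_m(\kappa).$$
*Then $a_i=b_i$ for all $i$.*

*Proof.* Suppose not. Write $a_i-b_i=p^jc_i$ with some $c_i$ prime to $p$. Put $\lambda=\lambda(p^m)$ and $q=\lambda/(p-1)$, a power of $p$.

Taking $v=p$ shows that $\sum a_i$ and $\sum b_i$ are either equal or both at least $m$. Both are less than $m+\lambda$, so
$$p^j\Big|\sum_i c_i\Big|<\lambda.\tag{3.1}$$
Taking for $v$ the Teichmüller lift of a generator of $\kappa^\times$ gives
$$\sum_i c_ip^i\equiv0\pmod{p^r-1}.\tag{3.2}$$

Let $s=1$ if $p$ is odd or $j=0$, and let $s=2$ otherwise. For $v=1+p^s[y]$ with $y\in\kappa$, we have
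$$v^{p^j}\equiv1+p^{s+j}[y]\pmod{p^{s+j+1}}.$$
If $s+j<m$, the hypothesis gives $\sum c_iy^{p^i}=0$ for all $y\in\kappa$, contrary to $(\ast)$. So $j\ge m-s$. For odd $p$ this says $j\ge m-1$. For $p=2$ it gives $j\ge m-2$, and also $j\ge1$ when $m\ge2$. In all cases
$$p^j\ge q.\tag{3.3}$$

*Case 1: $n<p^{j+1}$.* The positive $c_i$ sum to at most $p-1$, and so do the absolute values of the negative ones. Hence $\sum c_ip^i$ is nonzero and has absolute value at most $(p-1)p^{r-1}$. By (3.2), this forces $r=1$ and $|c_0|=p-1$. Then (3.3) gives $p^j|c_0|\ge\lambda$, contradicting (3.1).

*Case 2: $n\ge p^{j+1}$.* By (3.3), $pq\le n<m+(p-1)q$, so $q<m$. This happens only for $p=2$ and $m=3$. In that case $q=\lambda=2$, $n=4$ and $j=1$, so $|c_i|\le2$.

For $v=1+2[y]$ we have $v^2=1+4([y]+[y]^2)$. Therefore $\sum_i c_i(y+y^2)^{2^i}=0$ for all $y\in\kappa$. By $(\ast)$, $c_i\equiv c_{i-1}\pmod2$, with indices read modulo $r$. Thus every $c_i$ is odd, and so equals $\pm1$.

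Now $\sum c_i2^i$ is odd and has absolute value at most $2^r-1$. By (3.2) equality holds, so all $c_i$ have the same sign. Then $p^j|\sum c_i|=2r\ge\lambda$, again contradicting (3.1). ∎

**Proposition 3.3.** *Two homomorphisms $\Lambda\to k$ that agree on $Q$ are equal.*

*Proof.* A homomorphism $\Lambda\to k$ is the same as a monic polynomial over $k$ of degree at most $n$. If its roots $\alpha$ have multiplicities $a_\alpha$, it sends $(N_d(u))_d$ to $\prod_\alpha u(\alpha)^{a_\alpha}$.

Consider two such polynomials, with multiplicities $a_\alpha$ and $b_\alpha$, whose homomorphisms agree on $Q$. Fix $\alpha\in k$ and put $\kappa=\mathbb F_p(\alpha)=\mathbb F_{p^r}$. Given $v\in W_m(\kappa)$, apply the Chinese remainder theorem to each coordinate. This gives $u\in W_m(\mathbb Z[x])$ with $u(\alpha)=v$, and with $u(\beta)=1$ at every root $\beta$ of either polynomial that is not conjugate to $\alpha$ over $\mathbb F_p$.

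Since $u(\alpha^{p^i})=\sigma^i(v)$, Lemma 3.2 applies to the multiplicities at $\alpha,\alpha^p,\dots,\alpha^{p^{r-1}}$. It gives $a_\alpha=b_\alpha$. ∎

### Separating tangent vectors

Note that $\nu_p(m)\le p^m$, because $m\le p^{m-1}$ and $\lambda(p^m)\le p^m-p^{m-1}$.

**Proposition 3.4.** *Let $d<p^m$, let $\xi\colon\Lambda_d\to k$ be a homomorphism, and let $\partial\colon\Lambda_d\to k$ be a derivation at $\xi$. If $\partial$ kills the coordinates of $N_d(u)$ for every $u\in W_m(\mathbb Z[x])$, then $\partial=0$.*

*Proof.* Put $\chi(X)=\prod_i(X-x_i)\in\Lambda_d[X]$. Applying $\xi$ and $\partial$ to its coefficients gives a monic $\chi_0\in k[X]$ of degree $d$ and a polynomial $\chi_1\in k[X]$ of degree $<d$. The coefficients of $\chi$ generate $\Lambda_d$, so it suffices to show that $\rho=\chi_1/\chi_0$ is zero.

*Step 1: $\rho$ is a $p^{m-1}$-th power in $k(X)$.*

Let $P=\mathbb Z_{(p)}[x_1,\dots,x_d]$. The modules of differentials $\Omega_{\Lambda_d}$ and $\Omega_P$ over $\mathbb Z_{(p)}$ are free. The map $\Omega_{\Lambda_d}/p\to\Omega_P/p$ is injective, because the Jacobian of the elementary symmetric polynomials is, up to sign, the Vandermonde determinant.

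Define $\omega_l\in\Omega_{\Lambda_d}$ by
$$\frac{\mathrm d\chi}{\chi}=-\sum_{l\ge1}\omega_lX^{-l},$$
where $\mathrm d$ acts on coefficients. The image of $\omega_l$ in $\Omega_P$ is $\sum_i x_i^{l-1}\mathrm dx_i$. The expansion of $\rho$ at infinity is $-\sum_l\langle\partial,\omega_l\rangle X^{-l}$.

Suppose that $p^{m-1}\nmid l$. Write $l=sp^{j-1}$ with $p\nmid s$ and $1\le j<m$. Take $u=(1,x^s,0,\dots,0)$ and write $N_d(u)=(v_0,\dots,v_{m-1})$. Its $j$-th ghost component is
$$\sum_{h=0}^jp^hv_h^{p^{j-h}}=\prod_{i=1}^d(1+px_i^l).$$
Differentiate and divide by $p^j$. (This is the operation $F^j\mathrm d$ of de Rham–Witt theory [I].) We obtain
$$\sum_{h=0}^jv_h^{p^{j-h}-1}\,\mathrm dv_h\equiv s\,\omega_l\pmod p$$
in $\Omega_P$, and hence in $\Omega_{\Lambda_d}$. Since $\partial v_h=0$, it follows that $\langle\partial,\omega_l\rangle=0$.

So the expansion of $\rho$ involves only powers of $X^{p^{m-1}}$. A rational function over $k$ with zero derivative is a $p$-th power. Applying this $m-1$ times gives $\rho=\theta^{p^{m-1}}$ with $\theta\in k(X)$. The function $\theta$ vanishes at infinity. Its poles are roots of $\chi_0$, and their orders are at most $d/p^{m-1}<p$.

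*Step 2: a residue identity.*

Let $g\in\mathbb F_p[X]$ be nonzero and prime to $\chi_0$. In $\Lambda_d\otimes k$ we have
$$\prod_i g(x_i)=c\prod_{g(\beta)=0}\chi(\beta),$$
where $c\in k^\times$ and roots are counted with multiplicity. The left side is the reduction of the zeroth coordinate of some $N_d(u)$, so the $k$-linear extension of $\partial$ kills it. Taking logarithmic derivatives gives $\sum_\beta\rho(\beta)=0$, and hence $\sum_\beta\theta(\beta)=0$.

The last sum is the sum of the residues of $\theta\,\mathrm dg/g$ at the zeros of $g$, where now $\mathrm dg=g'(X)\,\mathrm dX$. This form is regular at infinity. The residue theorem therefore gives
$$\sum_{\alpha\text{ a pole of }\theta}\operatorname{Res}_\alpha\Big(\theta\,\frac{\mathrm dg}{g}\Big)=0.\tag{3.4}$$

*Step 3: $\theta=0$.*

Otherwise $\theta$ has a pole. Let $\alpha$ be a pole of maximal order $e$, so that $1\le e<p$. Let $h\in\mathbb F_p[X]$ be its minimal polynomial, with roots $\alpha_i=\alpha^{p^i}$ for $0\le i<r$. Let $c_i$ be the coefficient of $(X-\alpha_i)^{-e}$ in the expansion of $\theta$ at $\alpha_i$. Thus $c_0\ne0$.

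Given $y\in\mathbb F_{p^r}$, choose $b\in\mathbb F_p[X]$ with $b(\alpha)=y$ that vanishes to order $>e$ at all roots of $\chi_0$ other than the $\alpha_i$. Then $g=1+h^eb$ takes the value $1$ at all roots of $\chi_0$. The form $\theta\,\mathrm dg/g$ is regular at the poles of $\theta$ other than the $\alpha_i$. So (3.4) reads
$$\sum_{i=0}^{r-1}e\,c_i\,h'(\alpha_i)^e\,y^{p^i}=0.$$
This holds for all $y\in\mathbb F_{p^r}$, while $e\,c_0\,h'(\alpha)^e\neq0$. That contradicts $(\ast)$. ∎

### Proof of Theorem 3.1

The ring $Q$ contains $\gamma(g)$ for all $g\in\mathbb Z[x]$. The algebra $\Lambda$ is of finite type over $\mathbb Z_{(p)}$, so Lemma 2.2 shows that it is a finite $Q$-module.

Interpolating the values $\gamma(1+tg)$, $t\in\mathbb Z$, and applying Lemma 2.1 gives $Q[1/p]=\Lambda[1/p]$. It remains to show that $(\Lambda/Q)_{\mathfrak q}=0$ for each maximal ideal $\mathfrak q\subset Q$ containing $p$.

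Some maximal ideal of $\Lambda$ lies over $\mathfrak q$, and its residue field is finite. So $Q/\mathfrak q$ embeds in $k$. The finite $k$-algebra $\Lambda\otimes_Qk$ is local by Proposition 3.3, and its tangent space vanishes by Proposition 3.4. It therefore equals $k$. Hence $Q/\mathfrak q\to\Lambda/\mathfrak q\Lambda$ is surjective, and Nakayama's lemma finishes the proof. ∎

## 4. Proofs of Theorems 1 and 3 and Corollary 2

**Theorem 3, statements 1 and 2.** Put $n=\nu_p(m)-1$, and let $\varphi\colon\Gamma^{\le n}(A)_{(p)}\to C$ classify $f$. Then $W_m(f)=W_m(\varphi)\circ W_m(\gamma)$. So the coordinates of the vectors $W_m(f)(u)$ are the values of $\varphi$ on the generators from Theorem 3.1. They determine $\varphi$, and they lie in $B$ exactly when the image of $\varphi$ does. ∎

**Theorem 1, the equivalences.** The ring $B_{(p)}$ is torsion-free, so it is a subring of $B_{\mathbb Q}$. Condition (c) says that $\varphi_f$ takes values in $B_{(p)}$. By Lemma 2.1 this is equivalent to (d).

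Condition (c) implies (b) by (F3) and (F4). Condition (b) implies (a) because $W(A)\to W_m(A)$ is surjective.

Assume (a), with lift $\tilde f$. Let $f_{\mathbb Q}\colon A\to B_{\mathbb Q}$ be the law given by (F2). The vector $W_m(f_{\mathbb Q})(u)$ and the image of $\tilde f(u)$ in $W_m(B_{\mathbb Q})$ have the same ghost components, so they are equal. Thus $W_m(f_{\mathbb Q})$ takes values in $W_m(B_{(p)})$, and Theorem 3(2) gives (c). ∎

**Optimality in Theorems 1 and 3.** Put $\nu=\nu_p(m)$ and
$$B=\{(x,y)\in\mathbb Z^2:x\equiv y \bmod p\},\qquad f\colon\mathbb Z\to B,\quad f(a)=(a^m,a^{\nu}).$$
This is well defined because $p-1$ divides $\nu-m$. It is a polynomial map of degree $\nu$. For $m=1$ it is the map of [DMP, Example 2.11].

For every $l$ we have $W_l(B)=W_l(\mathbb Z)\times_{W_l(\mathbb F_p)}W_l(\mathbb Z)$. The only possible lift of $f$ is $u\mapsto(u^m,u^\nu)$. So $f$ lifts to $W_l$ if and only if
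$$v^m=v^{\nu}\quad\text{for all }v\in W_l(\mathbb F_p)=\mathbb Z/p^l.\tag{4.1}$$
For $l\le m$ this holds: units satisfy $v^{\lambda(p^m)}=1$, and nonunits satisfy $v^m=0$. For $l=m+1$ it fails at $v=p$.

The same map, with $B_{(p)}\subset\mathbb Z_{(p)}^2$, violates Theorem 3(2) in degree $\nu$. The two distinct laws $a\mapsto a^m$ and $a\mapsto a^\nu$ from $\mathbb Z$ to $\mathbb F_p$ violate Theorem 3(1). ∎

**Corollary 2.** A law lifts to all truncations of the big Witt vectors by (F3). Conversely, suppose that $f\colon A\to B$ has degree $\le n$ and lifts for the truncation set $\{1,\dots,4n\}$.

For each prime $p$, let $m\ge1$ be minimal with $n<\nu_p(m)$. If $m\ge2$, minimality gives
$$p^{m-1}\le4\lambda(p^{m-1})<4n.$$
In every case $\{1,p,\dots,p^{m-1}\}\subset\{1,\dots,4n\}$, so $f$ lifts to the $p$-typical Witt vectors $W_m$. By Theorem 1, $\varphi_f$ takes values in $\bigcap_pB_{(p)}=B$. Thus $f$ is a law.

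For optimality, take the example above with $p=2$ and $m\ge3$. It has degree $m+2^{m-2}$ and is not a law. The big Witt ring of $\mathbb F_2$ of length $2^m-1$ is a product of rings $\mathbb Z/2^l$ with $l\le m$. By the argument leading to (4.1), the example lifts to big Witt vectors of that length. The ratio $(2^m-1)/(m+2^{m-2})$ tends to $4$. ∎

## 5. Proof of Theorem 4

The assignment is well defined by (F3). It is injective by Theorem 3(1), with $m$ large. For surjectivity, let $\Phi\colon W(A)\to W(B)$ be a polynomial map of degree $\le n$ commuting with the Frobenius $F$.

**The case where $B=k$ is an algebraically closed field.** Choose a surjection $\pi\colon A'\to A$ with $A'$ torsion-free. Put $R=W(A')$ and $\Phi'=\Phi\circ W(\pi)$. The ring $R$ is torsion-free, and $F(u)\equiv u^p\pmod{pR}$.

The ring $W(k)$ is an integrally closed domain. By Lemma 2.2, $\varphi_{\Phi'}$ takes values in $W(k)$. It therefore factors through a homomorphism
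$$\varphi\colon C=(R^{\otimes d})^{\Sigma_d}\longrightarrow W(k)$$
for a single $d\le n$.

Write $F$ also for the endomorphism $F^{\otimes d}$ of $C$. For $c\in C$, the element $\delta(c)=(Fc-c^p)/p$ of the torsion-free ring $R^{\otimes d}$ is invariant, so it lies in $C$. The uniqueness in (F2) gives $\varphi F=F\varphi$.

Since $R^{\otimes d}$ is integral over $C$, the reduction of $\varphi$ modulo $p$ extends to a homomorphism $R^{\otimes d}\to k$. This is given by $d$ homomorphisms $R\to k$. Each kills the image of the Verschiebung, because $V(u)^2=pV(u^2)$. So they have the form $\xi_iw_0$ with $\xi_i\colon A'\to k$.

Let $\psi\colon C\to W(k)$ be the restriction of $u_1\otimes\dots\otimes u_d\mapsto\prod_iW(\xi_i)(u_i)$. It commutes with $F$ and is congruent to $\varphi$ modulo $p$. The usual rigidity argument for $\delta$-rings [J] now gives $\varphi=\psi$. Explicitly, if $\varphi\equiv\psi\pmod{p^j}$ with $j\ge1$, then
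$$F\varphi(c)=\varphi(c)^p+p\varphi(\delta c)\equiv\psi(c)^p+p\psi(\delta c)=F\psi(c)\pmod{p^{j+1}},$$
and $F$ is an automorphism of $W(k)$.

Thus $\Phi'(u)=\prod_iW(\xi_i)(u)$. For $a\in\ker\pi$ and every $t\in\mathbb Z$, we get
$$1=\Phi'(1+t[a])=\prod_i\big(1+t[\xi_i(a)]\big).$$
As $W(k)$ is a domain of characteristic zero, all $\xi_i(a)$ vanish. So the $\xi_i$ factor through $A$. Their product is a law $f\colon A\to k$ of degree $d$, and $W(f)=\Phi$ by (F3).

**The general case.** Embed $B$ in a product $K$ of algebraically closed fields. The first case gives a homomorphism from $\Gamma^{\le n}(A)$ to each factor. Together these define a law $f\colon A\to K$ of degree $\le n$ with $W(f)=\Phi$. Since $\Phi$ takes values in $W(B)$, Theorem 3(2), with $m$ large, shows that $f$ comes from a law into $B$. ∎

## 6. Proof of Theorem 5

We recall some standard facts; see [T] and [S] for Tambara functors and [tD, Chapter 1] for Burnside rings.

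The Burnside functor $\mathbb A$ is the initial Tambara functor. The marks $\mu_L(Z)=|Z^L|$ identify $\mathbb A(K)_{\mathbb Q}$ with a product of copies of $\mathbb Q$, indexed by the conjugacy classes of subgroups $L\le K$. The idempotent $e_J^K$ has mark $1$ at the conjugates of $J$ and mark $0$ elsewhere. Moreover $|K|e_J^K\in\mathbb A(K)$.

For $H\le K$, the norm $N_H^K\colon T(H)\to T(K)$ is a polynomial map of degree $\le[K:H]$. The distributive law of a Tambara functor gives
$$N_H^K(1+b)=\sum_U\operatorname{tr}_{K_U}^KN_U(b).\tag{6.1}$$
Here $U$ runs over representatives of the $K$-orbits of subsets of $K/H$, and $K_U$ is the setwise stabiliser of $U$. The multiplicative map $N_U$ is restriction along $G\times_{K_U}U\to G/H$ followed by the norm along $G\times_{K_U}U\to G/K_U$. The singletons form one orbit and contribute $\operatorname{tr}_H^K(b)$.

For a finite $K$-set $Z$, the element $N_U(\operatorname{res}_H^KZ)$ is the $K_U$-set of maps $U\to Z$. Hence, for $L\le K_U$,
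$$\mu_L\big(N_U(\operatorname{res}^K_Hz)\big)=\prod_{[x]\in L\backslash U}\mu_{L_x}(z),\tag{6.2}$$
where $L_x$ is the stabiliser of $x$ in $L$. Both sides are polynomial in $z$, so this holds for all $z\in\mathbb A(K)$.

### Part 1

Since $T$ is $p$-torsion-free, the ghost map is injective. So $W_m(T)$ exists exactly when all transfers and norms lift to $W_m$. Restrictions and conjugations always lift, being ring homomorphisms. Clearly (b) implies (a).

**(a)$\Rightarrow$(c).** We use induction on $|K|$. The idempotents sum to $1$, so it suffices to treat $J\ne K$. If $J\le H\le N_K(J)$, where $N_K(J)$ is the normaliser, computing marks gives
$$\operatorname{tr}_H^K(e_J^H)=[N_K(J):H]\,e_J^K.$$
Take $H/J$ to be a Sylow $p$-subgroup of $N_K(J)/J$. If $H\ne K$, this formula and the induction hypothesis give the claim.

Otherwise $K/J$ is a nontrivial $p$-group, and we take instead $H\supset J$ of index $p$ in $K$. By induction, some $a\in T(H)$ has image $se_J^H$, with $s$ an integer prime to $p$. Lifting the transfer at $[a]\in W_2(T(H))$ gives
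$$\operatorname{tr}_H^K(a^p)\equiv\operatorname{tr}_H^K(a)^p\pmod{pT(K)}.$$
Thus $s^p(p-p^p)e_J^K\in pT(K)_{(p)}$, and so $e_J^K\in T(K)_{(p)}$.

**(c)$\Rightarrow$(b): norms.** For $t\in\mathbb Z$ and $a\in T(H)$, we have $N_U(ta)=N_U(t)N_U(a)$. By (6.1) and (6.2), in $T(K)_{\mathbb Q}$ we have
$$N_H^K(1+ta)=\sum_U\sum_{(L)}t^{|L\backslash U|}\operatorname{tr}_{K_U}^K\big(e_L^{K_U}N_U(a)\big),\tag{6.3}$$
where $(L)$ runs over the conjugacy classes of subgroups of $K_U$. By (c), all coefficients lie in $T(K)_{(p)}$. By Theorem 1, the norm is a law into $T(K)_{(p)}$ and lifts to $W$.

**(c)$\Rightarrow$(b): transfers.** Let $\tau(a)\in T(K)_{(p)}$ be the coefficient of $t$ in (6.3). Multiplicativity of the law over $\mathbb Z[t]/t^2$ shows that $\tau$ is additive. Extend it $\mathbb Q$-linearly.

For every $b\in T(H)_{(p)}$, the sequence $(\tau(b^{p^j}))_j$ is a ghost vector over $T(K)_{(p)}$. Indeed, put $n=[K:H]$. For $b\in T(H)$, this sequence is the ghost vector of the image of
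$$([x_1]+\dots+[x_d])_{d\le n}\in W\big(\Gamma^{\le n}(\mathbb Z[x])\big)$$
under the homomorphism induced by $x\mapsto b$ and the norm law. For $b/s$ with $p\nmid s$, multiply that Witt vector by $[1/s]$.

We now express the transfer in terms of $\tau$. Let $\epsilon_U$ be the sum of those $e_L^{K_U}$ for which $L$ has exactly one orbit on $U$. Put $e=e_J^K$ and $z=|K|e\in\mathbb A(K)$. By (6.3) and Frobenius reciprocity,
$$e\,\tau\big(\operatorname{res}^K_H(z)a\big)=\sum_U\operatorname{tr}_{K_U}^K\Big(\operatorname{res}^K_{K_U}(e)\,\epsilon_U\,N_U(\operatorname{res}^K_Hz)\cdot N_U(a)\Big).$$
The product of the first three factors inside the transfer comes from $\mathbb A(K_U)_{\mathbb Q}$. By (6.2), its mark at $L$ is nonzero only if $L$ is transitive on $U$ and both $L$ and $L_x$ are conjugate to $J$ in $K$. This forces $|U|=1$. So only the singleton term survives, and it equals $|K|\,e\operatorname{tr}_H^K(a)$.

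Dividing by $|K|$ and summing over conjugacy classes gives
$$\operatorname{tr}_H^K(a)=\sum_{(J)}e_J^K\,\tau(a_J),\qquad a_J=\operatorname{res}^K_H(e_J^K)\,a\in T(H)_{(p)}.$$
Since the $e_J^K$ are idempotent, it follows that
$$\operatorname{tr}_H^K(a^{p^j})=\sum_{(J)}w_j([e_J^K])\,\tau(a_J^{p^j}).$$
This sequence is therefore a ghost vector over $T(K)_{(p)}$. By (F4), it is the ghost vector of some $\eta(a)\in W(T(K))$. The map $(a_0,a_1,\dots)\mapsto\sum_iV^i\eta(a_i)$ then lifts the transfer. This proves part 1.

### Part 2

If $p$ divides $|G|$, choose $K\le G$ of order $p$. The idempotent $e_1^K=[K/1]/p$ does not lie in $\mathbb A(K)_{(p)}$. By part 1, $W_2(\mathbb A)$ does not exist, and hence neither does $W_m(\mathbb A)$.

Suppose that $p\nmid|G|$. Then condition (c) always holds, so $W_m$ is defined on levelwise torsion-free Tambara functors. It is functorial there because the ghost maps are injective. We pass to the general case by a resolution argument, as in [DMP, §3.2].

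Every Tambara functor $T$ has a *cover*, meaning a levelwise surjection $P\to T$ with $P$ levelwise torsion-free. One can take $P$ free. The values of a finitely generated free Tambara functor are free abelian groups on classes of bispans, and arbitrary free Tambara functors are filtered colimits of these.

Define each operation on the rings $W_m(T(H))$ by lifting an element to $W_m(P(H))$, applying the operation there, and projecting back. Two lifts, to covers $P$ and $P'$, come from one element of
$$W_m\big((P\times_TP')(H)\big)=W_m(P(H))\times_{W_m(T(H))}W_m(P'(H)).$$
The functor $P\times_TP'\subset P\times P'$ is torsion-free, so the result is independent of all choices. The Tambara identities and compatibility with the ghost maps descend along the surjections.

Given a morphism $T\to T'$ and covers $P$ and $P'$, the functor $P\times_{T'}P'$ is a cover of $T$ that maps to $P'$. This proves functoriality.

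Finally, any extension is determined on torsion-free functors by the ghost maps, and on all others by naturality with respect to covers. ∎

**Remark.** Part 1 also gives positive results when $p$ divides $|G|$. Suppose that $T$ is torsion-free and $\operatorname{tr}_H^K\operatorname{res}_H^K=[K:H]$ for all $H\le K$. Then each $e_J^K$ maps to $0$ or $1$, so $W_m(T)$ exists at every prime. This class is closed under products and subfunctors, so the descent argument above defines $W_m$ on all its quotients. By [DMP, Lemma A.4], these include every $C_2$-Tambara functor with $N\circ\operatorname{res}=(-)^2$. Such functors therefore have Witt vectors at $p=2$ as well.
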